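\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\rB}{\mathrm B}
\newcommand{\rW}{\mathrm W}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\EOT}{\mathsf{EOT}^{\varepsilon}}
\newcommand{\EGW}{\mathsf{EGW}^{\varepsilon}_p}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\title{Gromov--Wasserstein Duality on General Metric Measure Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Gromov--Wasserstein (GW) distance compares metric measure (mm) spaces by minimizing a nonconvex quadratic functional of a coupling. For finite spaces, Rioux, Marks, Passeggeri and Goldfeld recently wrote it as an $\inf$-$\sup$ of optimal transport problems with quadratic penalties, and asked for an extension to infinite spaces. We prove this variational form for all Polish mm spaces with finite moments and every exponent $p>0$, with or without entropic regularization. The distortion kernel need not be a difference of positive semidefinite kernels, even on compact spaces, so we decompose the objective on the set of couplings only. For kernels that are not metrics, the form holds under integrability of order $\max\{p,2p-2\}$, and this order is optimal. A weaker form holds for all $p$-integrable kernels. We use it to show that, for bounded measurable kernels, empirical GW converges at the parametric rate if it is regularized or if one of the two spaces is finite.
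\end{abstract}
\maketitle

\section{Introduction}

Let $\mu_0,\mu_1$ be probability measures on spaces $\cX_0,\cX_1$ equipped with kernels $\kappa_0,\kappa_1$. The Gromov--Wasserstein (GW) problem \cite{memoli,chowdhury,sturm} is to minimize
\begin{equation}\label{eq:Q}
Q(\pi)\coloneqq\int\Delta\,d\pi\otimes\pi,\qquad \Delta(x,y,x',y')\coloneqq|\kappa_0(x,x')-\kappa_1(y,y')|^p,
\end{equation}
over all couplings $\pi$ of $\mu_0$ and $\mu_1$. When $\kappa_i=\mathsf d_i^q$ is a power of a metric, the minimum is the $p$-th power of the $(p,q)$-GW distance between two metric measure (mm) spaces.

Since $Q$ is not convex, the duality theory of optimal transport (OT) does not apply directly. For finite spaces, Rioux, Marks, Passeggeri and Goldfeld \cite[Theorem 1]{RMPG} split the matrix of $Q$ into a difference of positive semidefinite (psd) matrices. This turns GW into an $\inf$-$\sup$ of OT problems with quadratic penalties. They single out the extension to infinite spaces as the main open question, and suggest writing $\Delta$ as a difference of psd kernels.

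We answer this question. The variational form holds for all Polish mm spaces with finite moments of order $pq$, for all $p,q>0$ and every regularization strength (Theorem \ref{thm:main} and Corollary \ref{cor:mm}). The suggested route fails already for compact metric spaces, and our proof relies instead on the marginals of $\pi$ being fixed. For general kernels we find the exact order of integrability that is needed (Theorem \ref{thm:sharp}). Finally, we give sample complexity bounds that do not depend on the size of the larger space, or on either size under regularization (Theorem \ref{thm:rates}).

\subsection{Literature review}
Zhang, Goldfeld, Mroueh and Sriperumbudur \cite{zhang} obtained a variational form for Euclidean spaces with $(p,q)=(2,2)$. Later work covers other regularizers \cite{lichen}, even integer exponents \cite{paliy}, the Euclidean case $(p,q)=(2,1)$ \cite{LOW1}, and $p=2$ with kernels of conditionally negative type \cite{HFV}. The result of \cite{RMPG} allows all kernels and exponents, but only finite spaces.

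The closest work for infinite spaces is that of Houry, Genans, Feydy and Vialard \cite{HGFV}. Building on Toland's duality \cite{toland}, they derive $\inf$-$\sup$ formulas on compact spaces \emph{assuming} that the objective is a difference of convex functions, or of squared Hilbert norms. They verify this for finite spaces and some continuous kernels. Leung, Okada and Wong \cite{LOW2} note that no general duality is known for $(p,q)$-GW on compact metric spaces. They bypass it with a local linearization, and obtain empirical rates when one space lies in a Riemannian manifold and the other has polynomial covering numbers.

\section{Notation and Background}

Throughout, $\cX_0,\cX_1$ are Polish spaces, $\mu_0,\mu_1$ are Borel probability measures, $p>0$ and $\varepsilon\ge0$. Hilbert spaces are real and separable. We write $(a\oplus b)(x,y)=a(x)+b(y)$, and $\|\cdot\|_{\tr}$ for the trace norm. Constants $C_p$ depend only on $p$ and may change from line to line.

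\subsection{Optimal Transport}
The set $\Pi$ of couplings of $\mu_0$ and $\mu_1$ is convex and weakly compact. We disintegrate $\pi\in\Pi$ as $\mu_0(dx)\pi_x(dy)=\mu_1(dy)\pi^y(dx)$. For a Borel function $c:\cX_0\times\cX_1\to\RR$, set
\[
\|c\|_\oplus\coloneqq\inf\Big\{\int a\,d\mu_0+\int b\,d\mu_1:\ |c|\le a\oplus b\text{ everywhere}\Big\},
\]
where $a,b$ are Borel with values in $[0,\infty]$; compare \cite{kellerer,VZP}. Then $\int|c|\,d\pi\le\|c\|_\oplus$ for all $\pi\in\Pi$.

Let $\cC$ be the space of costs $c$ such that $\|c\|_\oplus<\infty$ and $\pi\mapsto\int c\,d\pi$ is continuous on $\Pi$, modulo costs of norm zero. It is a Banach space. Indeed, an absolutely convergent series converges pointwise wherever the summed envelopes are finite, and its integrals converge uniformly on $\Pi$.

Call $c$ \emph{tame} if $c(x,y)=h(\xi(x),\eta(y))$, where $\xi,\eta$ are Borel maps into separable metric spaces and $h$ is continuous. Sums and products of tame functions are tame. The following standard fact is proved in Appendix \ref{app}.

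\begin{lemma}\label{lem:tame}
Every tame $c$ with $\|c\|_\oplus<\infty$ belongs to $\cC$.
\end{lemma}

Let $\KL(\pi)$ be the Kullback--Leibler divergence of $\pi$ from $\mu_0\otimes\mu_1$. It is convex and lower semicontinuous. For $c\in\cC$, the entropic OT cost is
\[
\EOT_c(\mu_0,\mu_1)\coloneqq\min_{\pi\in\Pi}\Big\{\int c\,d\pi+\varepsilon\KL(\pi)\Big\}.
\]
Here and below, the last term is omitted when $\varepsilon=0$.

\subsection{Gromov--Wasserstein Problems}
The kernels $\kappa_i\in L^p(\mu_i\otimes\mu_i)$ are real-valued and Borel. They need not be symmetric or continuous. Define
\begin{equation}\label{eq:EGW}
\EGW(\mu_0,\mu_1)\coloneqq\inf_{\pi\in\Pi}\{Q(\pi)+\varepsilon\KL(\pi)\},
\end{equation}
so that $\varepsilon=0$ is the unregularized problem. Let $\bar\Delta$ be the symmetrization of $\Delta$ under $(x,y)\leftrightarrow(x',y')$. For signed measures $\sigma,\tau$ we write, whenever the integrals exist,
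\[
c_\tau(x,y)\coloneqq\int\bar\Delta(x,y,x',y')\,d\tau(x',y'),\qquad Q(\sigma,\tau)\coloneqq\int c_\tau\,d\sigma .
\]
The form $Q(\cdot,\cdot)$ is symmetric and $Q(\pi,\pi)=Q(\pi)$.

\section{The Variational Form}

Let $H$ be a Hilbert space. A bounded linear operator $\rB^*:H\to\cC$ defines a bounded, weakly continuous, affine map $\rB:\Pi\to H$ by $\langle\rB\pi,u\rangle=\int\rB^*u\,d\pi$. Call $\rB$ \emph{approximable} if $\rB^*$ is a norm limit of finite-rank operators. In that case $\rB$ is a uniform limit of norm-continuous maps, and so is norm-continuous. These maps replace the matrices in \cite{RMPG}.

\begin{assumption}\label{assn}
One of the following conditions holds.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item For $i=0,1$, there is a Borel function $a_i:\cX_i\to[0,\infty)$ in $L^p(\mu_i)$ such that $|\kappa_i(x,x')|\le a_i(x)+a_i(x')$ for all $x,x'$.
\item For $i=0,1$, $\kappa_i\in L^{\max\{p,2p-2\}}(\mu_i\otimes\mu_i)$.
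\end{enumerate}
\end{assumption}

For $p\le2$, condition (b) is no restriction at all.

\begin{theorem}[Variational form]\label{thm:main}
Under Assumption \ref{assn}, there are Hilbert spaces $H_0,H_1$ and approximable maps $\rB_i:\Pi\to H_i$ such that
\begin{equation}\label{eq:dec}
Q(\pi)=\tfrac12\|\rB_1\pi\|^2-\tfrac12\|\rB_0\pi\|^2\qquad\text{for all }\pi\in\Pi.
\end{equation}
For every $\varepsilon\ge0$, the infimum in \eqref{eq:EGW} is attained and
\begin{equation}\label{eq:var}
\EGW(\mu_0,\mu_1)=\min_{u\in H_0}\max_{v\in H_1}\Big\{\tfrac12\|u\|^2-\tfrac12\|v\|^2+\EOT_{\rB_1^*v-\rB_0^*u}(\mu_0,\mu_1)\Big\}.
\end{equation}
Moreover, the following hold.
\begin{enumerate}[leftmargin=*]
\item If $\pi^\star$ solves \eqref{eq:EGW}, then $(u^\star,v^\star)=(\rB_0\pi^\star,\rB_1\pi^\star)$ solves \eqref{eq:var}, and $\pi^\star$ is an optimal plan for the cost $\rB_1^*v^\star-\rB_0^*u^\star$.
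\item Every solution of \eqref{eq:var} arises in this way. For each $u\in H_0$, the maximizer in $v$ is unique and lies in $\rB_1\Pi$. Hence $u$ and $v$ may be restricted to the norm-compact convex sets $\rB_0\Pi$ and $\rB_1\Pi$.
\item Fix orthonormal bases of $H_0$ and $H_1$. If $u$ and $v$ are restricted to the spans of the first $m$ basis vectors, the value of \eqref{eq:var} tends to $\EGW(\mu_0,\mu_1)$ as $m\to\infty$.
\end{enumerate}
\end{theorem}

The proof, given in Section \ref{pf:main}, starts from a product kernel $f(x,x')g(y,y')$. Integrate $g$ against $\pi_x(dy)$, and $f$ against $\pi^{y'}(dx')$. Both results are functions of the mixed pair $(x,y')$, whose law under $\pi\otimes\pi$ is $\mu_0\otimes\mu_1$ for every $\pi\in\Pi$. The quadratic form is thus an inner product in a Hilbert space that does not depend on $\pi$. For matrices this is the identity $\tr(A^\intercal PBP^\intercal)=\langle AP,PB\rangle_{\mathrm F}$, which is familiar from graph matching \cite{lyzinski}. A factorization of $|s-t|^p$ then reduces $\Delta$ to Hilbert-valued product kernels, and a choice of weights handles unbounded metrics.

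\begin{corollary}[Metric measure spaces]\label{cor:mm}
Let $(\cX_i,\mathsf d_i,\mu_i)$ be Polish mm spaces and let $p,q>0$. If $\int\mathsf d_i^{pq}\,d\mu_i\otimes\mu_i<\infty$ for $i=0,1$, then Theorem \ref{thm:main} holds with $\kappa_i=\mathsf d_i^q$.
\end{corollary}

Indeed, Fubini's theorem gives a point $o_i$ with $\mathsf d_i(\cdot,o_i)\in L^{pq}(\mu_i)$, and condition (a) holds with $a_i=2^q\mathsf d_i(\cdot,o_i)^q$. For $p=2$, the dual problem can be written down without any spectral decomposition; see Section \ref{pf:cor}.

\begin{corollary}[Explicit form for $p=2$]\label{cor:two}
For all $\kappa_i\in L^2(\mu_i\otimes\mu_i)$ and $\varepsilon\ge0$,
\[
\mathsf{EGW}_2^\varepsilon(\mu_0,\mu_1)=\|\kappa_0\|_2^2+\|\kappa_1\|_2^2+\min_u\max_v\Big\{\tfrac12\|u\|_2^2-\tfrac12\|v\|_2^2+\EOT_{c_{u,v}}(\mu_0,\mu_1)\Big\},
\]
where $u,v$ range over $L^2(\mu_0\otimes\mu_1)$ and
\[
c_{u,v}(x,y)=\int(v-u)(x,y')\kappa_1(y,y')\,d\mu_1(y')-\int\kappa_0(x',x)(v+u)(x',y)\,d\mu_0(x').
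\]
\end{corollary}

\begin{remark}[Comparison with previous results]
The passage from \eqref{eq:dec} to \eqref{eq:var} follows the pattern of \cite{RMPG,HGFV}. The new content is that \eqref{eq:dec} always holds. In those works the maps $\rB_i$ integrate Hilbert-valued functions on $\cX_0\times\cX_1$. Ours need not be of this kind, and they depend on $\mu_0$ and $\mu_1$.
\end{remark}

The next result shows that $\Delta$ itself cannot be decomposed in general, and that the exponent in condition (b) cannot be lowered.

\begin{theorem}[Sharpness]\label{thm:sharp}
\leavevmode
\begin{enumerate}[leftmargin=*]
\item There is a compact metric space $(\cX_0,\mathsf d_0)$ with the following property. For every nonempty metric space $(\cX_1,\mathsf d_1)$ and all $p,q>0$, the kernel $\Delta$ built from $\kappa_i=\mathsf d_i^q$ is not a difference of two psd kernels on $\cX_0\times\cX_1$.
\item For every $p>2$, there are countable probability spaces and symmetric kernels, with $|\kappa_1|\le1$ and $\kappa_0\in L^r$ for all $r<2p-2$, such that \eqref{eq:dec} fails for all bounded affine maps $\rB_0,\rB_1$ from $\Pi$ into Hilbert spaces.
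\end{enumerate}
\end{theorem}

Both examples are built from Hadamard matrices and use trace norm estimates; see Section \ref{pf:sharp}. Outside Assumption \ref{assn}, a weaker formula survives. Its outer variables are measures, and it has no quadratic penalties or strongly concave inner problem.

\begin{proposition}[Penalized form]\label{prop:pen}
Let $\kappa_i\in L^p(\mu_i\otimes\mu_i)$. Let $\cK=\Pi$ or, if both spaces are finite, let $\cK\supset\Pi$ be any convex set of probability measures on $\cX_0\times\cX_1$. Then
\[
\EGW(\mu_0,\mu_1)=\inf_{\rho\in\cK}\ \sup_{\sigma\in\cK-\cK}\Big\{\EOT_{c_{2\rho+\sigma}}(\mu_0,\mu_1)-Q(\rho+\sigma,\rho)\Big\}.
\]
\end{proposition}

This is an exact penalty argument, given in Section \ref{pf:pen}. It can be viewed as a global version of the linearization in \cite{LOW2}.

\section{Statistical Analysis}

Let $\hat\mu_{0,n_0}$ and $\hat\mu_{1,n_1}$ be the empirical measures of independent i.i.d.\ samples from $\mu_0$ and $\mu_1$. Let $N_i\in\mathbb N\cup\{\infty\}$ be the cardinality of $\cX_i$. For finite spaces and $n_0=n_1=n$, Theorem 2 of \cite{RMPG} bounds the plug-in error by a multiple of $(\sqrt{N_0}+\sqrt{N_1})/\sqrt n$. We show that one finite space is enough, and that none is needed when $\varepsilon>0$.

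\begin{theorem}[Parametric convergence rates]\label{thm:rates}
Let $\kappa_0,\kappa_1$ be Borel kernels with values in $[-1,1]$. For all $p>0$ and $\varepsilon\ge0$,
\[
\EE\big|\EGW(\hat\mu_{0,n_0},\hat\mu_{1,n_1})-\EGW(\mu_0,\mu_1)\big|\le C_p\Big(\frac{\Lambda_0}{\sqrt{n_0}}+\frac{\Lambda_1}{\sqrt{n_1}}\Big),
\]
where
\[
\Lambda_i\coloneqq\min\Big\{\sqrt{N_i},\ \sqrt{N_{1-i}\log(2N_{1-i})},\ e^{C_p/\varepsilon}\Big\}
\]
and the last term is $\infty$ when $\varepsilon=0$. Conversely, for every power of two $N\ge2$ there are such kernels and measures on $N$-point spaces with
$\EE|\mathsf{EGW}^0_p(\mu_0,\hat\mu_{1,n})-\mathsf{EGW}^0_p(\mu_0,\mu_1)|\ge c\sqrt{N/n}$ for all $n\ge N$, where $c>0$ is universal.
\end{theorem}

For $\varepsilon=0$, the dependence on $N=\min\{N_0,N_1\}$ is therefore optimal up to a factor $\sqrt{\log 2N}$. Unlike the bounds in \cite{LOW2}, no covering condition is imposed on the other space. The proof, in Section \ref{pf:rates}, compares a sample with one of twice the size, so that only couplings with dominated marginals enter the dual problem.

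\begin{remark}[Related sampling bounds]
For $\varepsilon>0$, Theorem \ref{thm:rates} is a GW counterpart of the dimension-free bound for entropic OT with bounded costs in \cite{rigollet}. For $\varepsilon=0$ and fixed $N_0$, it is related to vertex sampling for dense Max-Cut and constraint satisfaction problems. For those problems, an error of order $n^{-1/2}$ was obtained recently \cite{beiwu}; see also \cite{bender}.
\end{remark}

\section{Proofs of Main Results}

\subsection{Proof of Theorem \ref{thm:main}}\label{pf:main}
Call a function $R:\Pi\to\RR$ \emph{decomposable} if $R(\pi)=\langle S\pi,T\pi\rangle$ for approximable maps $S,T$ into a common Hilbert space. Constants are decomposable. By taking direct sums, so are linear combinations of decomposable functions. If $Q$ is decomposable, then \eqref{eq:dec} holds with $\rB_1=(S+T)/\sqrt2$ and $\rB_0=(S-T)/\sqrt2$.

\begin{lemma}\label{lem:key}
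Let $E$ be a Hilbert space, let $f:\cX_0^2\to E$ and $g:\cX_1^2\to E$ be Borel, and let $\alpha,\beta$ be tame. Suppose that $F(x')\coloneqq f(\cdot,x')\in L^2(\mu_0;E)$ and $G(y)\coloneqq g(y,\cdot)\in L^2(\mu_1;E)$ for all $x',y$. Suppose also that the functions
\[
\Gamma(x,y)\coloneqq\alpha(x,y)^2\|G(y)\|^2,\qquad\Gamma'(x',y')\coloneqq\beta(x',y')^2\|F(x')\|^2
\]
have finite $\|\cdot\|_\oplus$ norm. Then the following function is decomposable:
\[
R(\pi)\coloneqq\int\alpha(x,y)\beta(x',y')\langle f(x,x'),g(y,y')\rangle\,d\pi(x,y)\,d\pi(x',y').
\]
\end{lemma}

\begin{proof}
\emph{Factorization.} Let $H=L^2(\mu_0\otimes\mu_1;E)$ and define
\[
S\pi(x,y')=\int\alpha(x,y)g(y,y')\,\pi_x(dy),\qquad T\pi(x,y')=\int\beta(x',y')f(x,x')\,\pi^{y'}(dx').
\]
Jensen's inequality gives $\|S\pi\|^2\le\int\Gamma\,d\pi$ and $\|T\pi\|^2\le\int\Gamma'\,d\pi$. The same bounds hold with the integrands replaced by their norms. So Fubini's theorem applies to
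$\pi\otimes\pi=\mu_0(dx)\mu_1(dy')\pi_x(dy)\pi^{y'}(dx')$ and gives $R(\pi)=\langle S\pi,T\pi\rangle$. It also shows that $S$ and $T$ are induced by
\[
S^*u(x,y)=\alpha(x,y)\langle u(x,\cdot),G(y)\rangle,\qquad T^*u(x',y')=\beta(x',y')\langle u(\cdot,y'),F(x')\rangle .
\]
These costs are tame. For $t>0$ we have $|S^*u|\le\frac t2\|u(x,\cdot)\|^2+\frac1{2t}\Gamma$, and likewise for $T^*u$. Optimizing over $t$ and using Lemma \ref{lem:tame}, we see that $S^*$ and $T^*$ map $H$ into $\cC$, with
\begin{equation}\label{eq:norms}
\|S^*\|^2\le\|\Gamma\|_\oplus,\qquad\|T^*\|^2\le\|\Gamma'\|_\oplus.
\end{equation}

\emph{Reweighting.} The maps $S,T$ need not be approximable, so we modify them. Write $H=L^2(\mu_0)\otimes L^2(\mu_1;E)$. Choose finite-rank orthogonal projections $P_m\uparrow I$ on the first factor and $P'_m\uparrow I$ on the second, and let them act on $H$.

The operator $S^*(I-P'_m)$ is $S^*$ with $G$ replaced by $(I-P_m')G$. This replaces $\Gamma$ by $\varrho_m(y)\Gamma$, where $0\le\varrho_m\le1$ and $\varrho_m\to0$ pointwise. If $\Gamma\le a\oplus b$ with $a,b$ integrable, then for every $t>0$,
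\[
\varrho_m\Gamma\le(a-t)_+\oplus(t+b)\varrho_m .
\]
Letting $m\to\infty$ and then $t\to\infty$ in \eqref{eq:norms} gives $\|S^*(I-P_m')\|\to0$. In the same way, $\|T^*(I-P_m)\|\to0$. After passing to a subsequence and setting $P_0=P_0'=0$, both norms are at most $C4^{-m}$.

The projections $P_{ij}=(P_{i+1}-P_i)\otimes(P'_{j+1}-P'_j)$, $i,j\ge0$, have finite rank, are mutually orthogonal, and sum to $I$. They satisfy $\|S^*P_{ij}\|\le C4^{-j}$ and $\|T^*P_{ij}\|\le C4^{-i}$. Hence the terms of both series
\[
\tilde S^*=\sum_{i,j}2^{j-i}S^*P_{ij},\qquad\tilde T^*=\sum_{i,j}2^{i-j}T^*P_{ij}
\]
have norm at most $C2^{-i-j}$. So $\tilde S$ and $\tilde T$ are approximable, and
$\langle\tilde S\pi,\tilde T\pi\rangle=\sum_{i,j}\langle P_{ij}S\pi,P_{ij}T\pi\rangle=R(\pi)$.
\end{proof}

The second lemma separates the variables in the loss. It is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:loss}
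Let $\theta=\min\{1,p/2\}$. There are a Hilbert space $E$ and bounded Borel maps $\Phi_0,\Phi_1:\RR\to E$ such that, for all $s,t\in\RR$,
\[
|s-t|^p=|s|^p+|t|^p+\big(|s|^{\theta}|t|^{p-\theta}+|s|^{p-\theta}|t|^{\theta}\big)\langle\Phi_0(s),\Phi_1(t)\rangle .
\]
\end{lemma}

\emph{Step 1: the decomposition.} The integrals of $|\kappa_0|^p$ and $|\kappa_1|^p$ against $\pi\otimes\pi$ are constant on $\Pi$. By Lemma \ref{lem:loss}, it suffices to show for $\gamma\in\{\theta,p-\theta\}$ that
\[
R_\gamma(\pi)\coloneqq\int\big\langle|\kappa_0|^\gamma\Phi_0(\kappa_0),\,|\kappa_1|^{p-\gamma}\Phi_1(\kappa_1)\big\rangle\,d\pi\otimes\pi
\]
is decomposable.

Under condition (b), both entries of the inner product are square integrable, since $2(p-\theta)=\max\{p,2p-2\}$. Set them to zero on the null set of sections that are not square integrable; this does not change $R_\gamma$. Lemma \ref{lem:key} then applies with $\alpha=\beta=1$.

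Under condition (a), let $a=a_0+1$, $b=a_1+1$, $A=a^\gamma$ and $B=b^{p-\gamma}$. The functions $A$ and $B$ are integrable, and
\[
R_\gamma(\pi)=\int\big(A(x)+A(x')\big)\big(B(y)+B(y')\big)\langle f_0(x,x'),g_0(y,y')\rangle\,d\pi\otimes\pi
\]
with $f_0,g_0$ bounded. The measure $\pi\otimes\pi$ and the scalar weight are invariant under the swap $(x,y)\leftrightarrow(x',y')$. We may therefore replace $f_0$ by $2^{-1/2}(f_0(x,x'),f_0(x',x))\in E\oplus E$, and $g_0$ likewise. This makes $\langle f_0,g_0\rangle$ invariant too.

By Young's inequality, $A(x)B(y)=w(x,y)(a(x)^p+b(y)^p)$ for a tame function $w$ with values in $[0,1]$. Expanding the weight and using the swap gives
\[
R_\gamma(\pi)=2\int\Big[A(x)B(y')+w(x,y)a(x)^p+w(x',y')b(y')^p\Big]\langle f_0,g_0\rangle\,d\pi\otimes\pi .
\]
The three terms have the form in Lemma \ref{lem:key}, with the following choices:
\[
\begin{array}{c|c|c|c}
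\alpha(x,y)&\beta(x',y')&f(x,x')&g(y,y')\\\hline
A(x)^{1/2}&B(y')^{1/2}&A(x)^{1/2}f_0&B(y')^{1/2}g_0\\
w(x,y)a(x)^{p/2}&1&a(x)^{p/2}f_0&g_0\\
1&w(x',y')b(y')^{p/2}&f_0&b(y')^{p/2}g_0
\end{array}
\]
In each row, $\|F(x')\|$ and $\|G(y)\|$ are bounded, while $\alpha^2\le a(x)^p$ and $\beta^2\le b(y')^p$. So the lemma applies, and \eqref{eq:dec} follows. In particular, $Q$ is continuous on $\Pi$, and $J\coloneqq Q+\varepsilon\KL$ attains its minimum.

\emph{Step 2: the $\min$-$\max$ formula.} This step uses only the continuity of $Q$, the identity \eqref{eq:dec}, and the boundedness of $\rB_i^*:H_i\to\cC$. Let $\mathcal L(u,v)$ be the objective in \eqref{eq:var}. For $u\in H_0$, define
\[
J_u(\pi)\coloneqq J(\pi)+\tfrac12\|u-\rB_0\pi\|^2=\tfrac12\|u\|^2+\tfrac12\|\rB_1\pi\|^2-\langle u,\rB_0\pi\rangle+\varepsilon\KL(\pi).
\]
This function is lower semicontinuous on $\Pi$. Let $\pi_u$ be any minimizer, and set $v_u=\rB_1\pi_u$. Using $\pi_u$ as a competitor in the transport problem gives
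\begin{equation}\label{eq:upper}
\mathcal L(u,v)\le J_u(\pi_u)-\tfrac12\|v-v_u\|^2\qquad\text{for all }v\in H_1.
\end{equation}
Next, compare $\pi_u$ with $(1-t)\pi_u+t\pi$, use the convexity of $\KL$, and let $t\downarrow0$. For all $\pi\in\Pi$, this gives
\[
\int(\rB_1^*v_u-\rB_0^*u)\,d\pi+\varepsilon\KL(\pi)\ge\int(\rB_1^*v_u-\rB_0^*u)\,d\pi_u+\varepsilon\KL(\pi_u).
\]
Thus $\pi_u$ is an optimal plan for the cost $\rB_1^*v_u-\rB_0^*u$, and \eqref{eq:upper} is an equality at $v=v_u$. Hence $\max_v\mathcal L(u,v)=\min_\Pi J_u$, and $v_u$ is the only maximizer.

The joint minimizers of $(u,\pi)\mapsto J_u(\pi)$ are exactly the pairs $(\rB_0\pi^\star,\pi^\star)$ with $\pi^\star$ minimizing $J$. This proves \eqref{eq:var} and items (1) and (2).

For item (3), compose $\rB_i$ with the projection onto the first $m$ basis vectors, and let $Q_m$ be the resulting right side of \eqref{eq:dec}. By Step 2, the restricted problem has value $\min_\Pi\{Q_m+\varepsilon\KL\}$. Since the sets $\rB_i\Pi$ are compact, $Q_m\to Q$ uniformly on $\Pi$. \qed

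\subsection{Proof of Corollary \ref{cor:two}}\label{pf:cor}
Take the maps $S,T$ from the first part of the proof of Lemma \ref{lem:key}, with $f=\kappa_0$, $g=\kappa_1$ and $\alpha=\beta=1$. Then
\[
Q(\pi)-\|\kappa_0\|_2^2-\|\kappa_1\|_2^2=-2\langle S\pi,T\pi\rangle=\tfrac12\|(S-T)\pi\|^2-\tfrac12\|(S+T)\pi\|^2 .
\]
Apply Step 2 above with $\rB_1=S-T$ and $\rB_0=S+T$, and note that $\rB_1^*v-\rB_0^*u=c_{u,v}$. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}\label{pf:sharp}
For $k\ge1$, let $V_k$ be a set of size $n_k=2^{k^2}$, and let $\rW_k$ be Sylvester's Hadamard matrix indexed by $V_k$. It is symmetric, has entries $\pm1$, and satisfies $\rW_k^2=n_kI$. Hence $\|\rW_k\|_{\tr}=n_k^{3/2}$. We write $\mathrm J$ for the all-ones matrix.

\emph{Item (1).} Let $\cX_0=\prod_kV_k$. If $x$ and $x'$ first differ in coordinate $k$, set
\[
\mathsf d_0(x,x')=4^{-k}\big(3+\rW_k(x_k,x'_k)\big)/2\in\{4^{-k},2\cdot4^{-k}\}.
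\]
To check the triangle inequality, take a third point $x''$. If it differs from $x$ before coordinate $k$, then $\mathsf d_0(x,x'')>\mathsf d_0(x,x')$. Otherwise, either $x''_k\in\{x_k,x_k'\}$ and one of its two distances equals $\mathsf d_0(x,x')$, or both distances are at least $4^{-k}$. So $\mathsf d_0$ is a metric. It induces the product topology, which is compact.

Suppose that $\Delta$ is a difference of psd kernels. Restricting to $\cX_0\times\{y\}$ gives $\mathsf d_0^r=K_1-K_0$, with $r=pq$ and $K_0,K_1$ psd. By Baire's theorem, one of the sets $Z_m=\{x:K_0(x,x)+K_1(x,x)\le m\}$ is dense in some cylinder. For every large $k$, we can thus choose $n_k$ points of $Z_m$ that agree before coordinate $k$ and take every value in that coordinate.

The matrix of $\mathsf d_0^r$ on these points is a difference of psd matrices of total trace at most $mn_k$. So its trace norm is at most $mn_k$. On the other hand, it equals
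\[
4^{-kr}\Big(\frac{2^r-1}2\rW_k+\frac{2^r+1}2\mathrm J+\mathrm D\Big)
\]
with $\mathrm D$ diagonal and $|\mathrm D_{jj}|\le2^r$. Therefore
$m\ge4^{-kr}\big(\tfrac{2^r-1}2\sqrt{n_k}-2^{r+1}\big)$, which fails for large $k$.

\emph{Item (2).} Let both spaces be $\bigsqcup_kV_k$, with mass $2^{-k}/n_k$ on each point of $V_k$. Let $\kappa_1=\rW_k$ on $V_k^2$, and $\kappa_1=0$ elsewhere. Let $\kappa_0$ vanish off the diagonal, and for $x\in V_k$ set
\[
\kappa_0(x,x)=M_k,\qquad\text{where }M_k^{p-1}=k4^k\sqrt{n_k}.
\]
Then $\|\kappa_0\|_r^r=\sum_k4^{-k}M_k^r/n_k$ is finite for every $r<2p-2$.

Suppose that \eqref{eq:dec} holds with bounded affine maps. Fix $k\ge2$ and put $n=n_k$. For a doubly stochastic matrix $P$ on $V_k$, let $\pi_P$ equal $2^{-k}P/n$ on $V_k^2$ and the diagonal coupling elsewhere.

The function $\Delta-|\kappa_1|^p$ vanishes unless $x=x'$. For $x=x'\in V_k$ and $y,y'\in V_k$, it equals a constant minus $D_k\rW_k(y,y')$, where
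$D_k=\frac12\big((M_k+1)^p-(M_k-1)^p\big)\ge M_k^{p-1}$. It follows that
\[
Q(\pi_P)=\text{const}-\lambda\tr(P\rW_kP^\intercal),\qquad\lambda=D_k4^{-k}n^{-2}\ge kn^{-3/2}.
\]

Let $\mathcal V$ be the Euclidean space of matrices with zero row and column sums, and let $\Theta=I-\mathrm J/n$. Write $\rB_i\pi_P=b_i+L_i(P-\mathrm J/n)$ with $L_i$ linear on $\mathcal V$. Comparing quadratic terms in \eqref{eq:dec} shows that $L_1^*L_1-L_0^*L_0$ is the operator $X\mapsto-2\lambda X\Theta\rW_k\Theta$ on $\mathcal V$. The matrix $\rW_k-\Theta\rW_k\Theta$ is a sum of two matrices of rank at most one and norm at most $\sqrt n$. Hence
\[
\tr L_0^*L_0+\tr L_1^*L_1\ge2\lambda(n-1)\|\Theta\rW_k\Theta\|_{\tr}\ge2\lambda(n-1)(n^{3/2}-2\sqrt n)\ge k(n-1).
\]

Now let $P$ be a uniformly random permutation matrix. Then $P-\mathrm J/n$ is centered, with covariance $(n-1)^{-1}I$ on $\mathcal V$. Therefore
\[
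\tr L_i^*L_i=(n-1)\,\EE\|L_i(P-\mathrm J/n)\|^2\le(n-1)\sup_{\pi\in\Pi}\|\rB_i\pi\|^2 .
\]
We conclude that $\sup_\Pi\|\rB_0\pi\|^2+\sup_\Pi\|\rB_1\pi\|^2\ge k$ for every $k\ge2$, a contradiction. \qed

\subsection{Proof of Proposition \ref{prop:pen}}\label{pf:pen}
After changing the kernels on null sets of rows and columns, all their sections are $p$-integrable. For $\tau\in\cK$, the cost $c_\tau(x,y)$ is a continuous function of the $L^p$ sections of $\kappa_0$ at $x$ and of $\kappa_1$ at $y$, and $\|c_\tau\|_\oplus<\infty$. So $c_\tau\in\cC$ by Lemma \ref{lem:tame}. Bilinearity gives
\[
\int c_{2\rho+\sigma}\,d\pi-Q(\rho+\sigma,\rho)=Q(\pi)-Q(\pi-\rho,\pi-\rho)+Q(\sigma,\pi-\rho).
\]
The left side is bounded, affine and continuous in $\pi$, and affine in $\sigma$.

We use Fan's minimax theorem \cite{fan}. It allows one to exchange a minimum over a compact convex set with a supremum over a convex set, for a real function that is convex and lower semicontinuous in the first variable and concave in the second. If $\varepsilon>0$, we apply it on a sublevel set of $\KL$ large enough to contain all relevant minimizers. For fixed $\rho$, the supremum in the proposition then equals
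\[
\inf_{\pi\in\Pi}\Big\{Q(\pi)+\varepsilon\KL(\pi)+\Big[\sup_{\sigma\in\cK-\cK}Q(\sigma,\pi-\rho)-Q(\pi-\rho,\pi-\rho)\Big]\Big\}.
\]
The bracket is nonnegative, as $\sigma=\pi-\rho$ is allowed, and it vanishes when $\rho=\pi$. Taking the infimum over $\rho$ proves the claim. \qed

\subsection{Proof of Theorem \ref{thm:rates}}\label{pf:rates}
Below, $e_k$ are independent uniform signs. We use Dudley's entropy bound and two standard comparisons \cite{LT}. The contraction principle states that $\EE\sup_{t\in T}\sum_ke_k\chi(t_k)\le L\,\EE\sup_{t\in T}\sum_ke_kt_k$ if $\chi$ is $L$-Lipschitz. The Sudakov--Fernique inequality states that, of two centered Gaussian processes, the one with larger $L^2$ increments has the larger expected supremum.

Write $V(\nu)=\EGW(\mu_0,\nu)$. It suffices to prove that, for all $\mu_0,\mu_1$,
\begin{equation}\label{eq:one}
\EE|V(\hat\mu_{1,n})-V(\mu_1)|\le C_p\Lambda_1n^{-1/2}.
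\end{equation}
Indeed, the upper bound follows by applying \eqref{eq:one} conditionally on the first sample, and then again with the two spaces exchanged.

\emph{Step 1: reduction to finite spaces.} If $\cX_i$ is infinite, approximate $\kappa_i$ within $\delta$ in $L^1(\mu_i\otimes\mu_i)$ by a kernel $\kappa_i'$, bounded by $1$, that is constant on products of cells of a finite partition. This changes $\Delta$ by at most $C_p\sum_i|\kappa_i-\kappa'_i|^{\min\{p,1\}}$. The integral of this bound against $\pi\otimes\pi$ depends only on the marginals of $\pi$. So the left side of \eqref{eq:one} changes by at most $C_p(\delta^{\min\{p,1\}}+1/n)$, where $1/n$ accounts for pairs of equal sample indices.

For step kernels, $\EGW$ equals its value on the finite spaces of cells. Indeed, projecting a coupling preserves $Q$ and does not increase $\KL$. Conversely, a coupling of cells lifts, by taking product measures within pairs of cells, to one with the same $Q$ and $\KL$. Letting $\delta\downarrow0$, we may assume that both spaces are finite.

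\emph{Step 2: doubling the sample.} Let $R=2^{p+2}$. For $\|c\|_\infty\le R$, the usual semi-dual formula reads
\[
\EOT_c(\mu_0,\nu)=\max_{\|\varphi\|_\infty\le R}\Big\{\int\varphi\,d\mu_0+\int\psi_{c,\varphi}\,d\nu\Big\},
\]
where
\[
\psi_{c,\varphi}(y)=-\varepsilon\log\int e^{(\varphi(x)-c(x,y))/\varepsilon}d\mu_0(x)
\]
if $\varepsilon>0$, and $\psi_{c,\varphi}(y)=\min_x\{c(x,y)-\varphi(x)\}$ if $\varepsilon=0$. The restriction on $\varphi$ is harmless. An optimal $\varphi$ can be taken to be a transform of the same kind, which has oscillation at most $2R$, and can then be shifted by a constant. Note that $|\psi_{c,\varphi}|\le2R$. Proposition \ref{prop:pen}, with $\cK$ the set of all probability measures, now shows that $V$ is Lipschitz in the weights of $\nu$.

Let $Y_1,\dots,Y_n,Y_1',\dots,Y'_n$ be i.i.d.\ with law $\mu_1$. Let $\nu$ be the empirical measure of all $2n$ points, and $\nu'$ that of the first $n$. Since $\nu'\le2\nu$, Proposition \ref{prop:pen} applies to both $V(\nu)$ and $V(\nu')$ with the same set $\cK$: all probability measures whose second marginal is at most $2\nu$.

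Let $\mathcal T$ be the set of signed measures $\tau$ such that $|\tau|$ has mass at most $4$ and second marginal at most $8\nu$. It contains every $2\rho+\sigma$ in the proposition, and $\|c_\tau\|_\infty\le R$ for $\tau\in\mathcal T$. Hence
\[
|V(\nu')-V(\nu)|\le\sup_{\psi\in\Psi}\Big|\frac1{2n}\sum_{k=1}^n\big(\psi(Y_k)-\psi(Y_k')\big)\Big|,
\]
where $\Psi\coloneqq\{\psi_{c_\tau,\varphi}:\tau\in\mathcal T,\ \|\varphi\|_\infty\le R\}$.

The class $\Psi$ contains $0$ and depends on the sample only through $\nu$. Exchanging $Y_k$ and $Y_k'$ changes neither $\nu$ nor the law of the sample, so we may insert the signs $e_k$. In Step 3 we show that, for every $\nu$ and all points $y_1,\dots,y_n$,
\begin{equation}\label{eq:rad}
\mathcal R\coloneqq\EE\sup_{\psi\in\Psi}\sum_{k=1}^ne_k\psi(y_k)\le C_p\Lambda_1\sqrt n.
\end{equation}
It follows that $\EE|V(\hat\mu_{1,n})-V(\hat\mu_{1,2n})|\le C_p\Lambda_1n^{-1/2}$. Sum this over the sample sizes $2^jn$, $j\ge0$. As $V$ is Lipschitz, $V(\hat\mu_{1,2^jn})\to V(\mu_1)$ in $L^1$, and \eqref{eq:one} follows.

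\emph{Step 3: proof of \eqref{eq:rad}.} We prove one bound for each term in $\Lambda_1$. First, since $|\psi|\le2R$,
\[
\mathcal R\le2R\sum_{y\in\cX_1}\EE\Big|\sum_{k:y_k=y}e_k\Big|\le2R\sqrt{N_1n}.
\]
For the other two bounds, observe that for any real coefficients $z_{xk}$,
\begin{equation}\label{eq:dom}
\sup_{\tau\in\mathcal T}\Big|\sum_{x,k}z_{xk}c_\tau(x,y_k)\Big|\le8\int\max_{x'}\Big|\sum_{x,k}z_{xk}\bar\Delta(x,y_k,x',y')\Big|\,d\nu(y').
\end{equation}

Suppose that $\varepsilon>0$. The integral in $\psi_{c,\varphi}$ lies in $[e^{-2R/\varepsilon},e^{2R/\varepsilon}]$. Apply contraction to the logarithm, move the $\mu_0$-integral outside the supremum, and apply contraction to the exponential. This gives
\[
\mathcal R\le e^{4R/\varepsilon}\max_x\EE\sup_{\tau,\varphi}\sum_ke_k\big(\varphi(x)-c_\tau(x,y_k)\big).
\]
The term $\varphi(x)$ contributes at most $R\sqrt n$. For fixed $x$ and $y'$, the value $\bar\Delta(x,y_k,x',y')$ is an average of two terms $|s-t_k|^p$, where $s\in[-1,1]$ depends only on $x'$ and $t_k\in[-1,1]$ only on $k$. These terms are uniformly H\"older in $s$, so Dudley's bound gives $\EE\sup_{|s|\le1}|\sum_ke_k|s-t_k|^p|\le C_p\sqrt n$. By \eqref{eq:dom}, $\mathcal R\le C_pe^{4R/\varepsilon}\sqrt n$.

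Finally, let $\varepsilon\ge0$ be arbitrary. Replacing the signs by standard Gaussians costs a constant factor. The transform $\psi_{c,\varphi}(y)$ is $1$-Lipschitz in $c(\cdot,y)-\varphi$ for the supremum norm, so
\[
\sum_k\big(\psi_{c,\varphi}(y_k)-\psi_{c',\varphi'}(y_k)\big)^2\le2\sum_{x,k}(c-c')(x,y_k)^2+2n\|\varphi-\varphi'\|_\infty^2 .
\]
For $m\ge1$, partition $[-R,R]^{N_0}$ into $2^{mN_0}$ dyadic cubes, and attach an independent standard Gaussian to each cube. Let $g_m(\varphi)$ be the Gaussian of the level-$m$ cube containing $\varphi$, and set $Z_\varphi=4R\sum_{m\ge1}2^{-m}g_m(\varphi)$. The first level separating $\varphi$ from $\varphi'$ shows that $\EE(Z_\varphi-Z_{\varphi'})^2\ge\|\varphi-\varphi'\|_\infty^2$. Also,
\[
\EE\sup_\varphi Z_\varphi\le4R\sum_{m\ge1}2^{-m}\sqrt{2mN_0\log2}\le C_p\sqrt{N_0}.
\]
Let $g_{xk}$ be further independent standard Gaussians. By Sudakov--Fernique,
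\[
\mathcal R\le C\,\EE\sup_{\tau\in\mathcal T}\sum_{x,k}g_{xk}c_\tau(x,y_k)+C_p\sqrt{N_0n}.
\]
With $z_{xk}=g_{xk}$, the maximum in \eqref{eq:dom} is over $N_0$ centered Gaussians of variance at most $4^pN_0n$. Hence $\mathcal R\le C_p\sqrt{nN_0\log(2N_0)}$, which completes the proof of \eqref{eq:rad}.

\emph{Step 4: the lower bound.} Let $\mu_0=\mu_1$ be uniform on $N$ points, and let both kernels be Sylvester's Hadamard matrix $\rW$. The population value is $0$. Let $\pi$ couple $\mu_0$ with $\hat\mu_{1,n}$. Draw $(x,y)$ and $(x',y')$ independently from $\pi$, and draw $\tilde x$ afresh from $\pi^y$. Distinct rows of $\rW$ differ in half of their entries, so
\[
2^{p-1}\mathbb P(x\ne\tilde x)=\EE|\rW(x,x')-\rW(\tilde x,x')|^p\le2^{p+1}Q(\pi),
\]
where we compared both entries with $\rW(y,y')$. Every atom of $\pi^y$ is at most $1/(N\hat\mu_{1,n}(\{y\}))$. Therefore
\[
Q(\pi)\ge\tfrac14\mathbb P(x\ne\tilde x)\ge\tfrac14\sum_y\big(\hat\mu_{1,n}(\{y\})-1/N\big)_+ .
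\]
A binomial variable with parameters $n\ge N\ge2$ and $1/N$ has mean absolute deviation at least a universal multiple of $\sqrt{n/N}$ \cite{berend}. Taking expectations finishes the proof. \qed

\section{Concluding Remarks}

The variational form of \cite{RMPG} needs neither finiteness of the spaces nor a psd decomposition of the distortion kernel. For metrics it holds under the moment condition that defines the GW space. For general kernels the threshold is integrability of order $\max\{p,2p-2\}$.

Two points remain open. We do not know whether the logarithm in Theorem \ref{thm:rates} can be removed. We have also not extended the limit laws of \cite{RMPG} to infinite spaces. Since the maps in Theorem \ref{thm:main} depend on the marginals, this will require an additional argument.

\appendix
\section{Proofs of Auxiliary Results}\label{app}

\subsection{Proof of Lemma \ref{lem:tame}}
Let $|c|\le a\oplus b$ with $a,b$ integrable. Truncating $c$ at the levels $\pm2t$ changes it by at most $(a-t)_+\oplus(b-t)_+$, so we may assume that $c$ is bounded. By Lusin's theorem, $\xi$ and $\eta$ are continuous on compact sets $K_0$ and $K_1$ of measure at least $1-\delta$. Tietze's theorem extends $c|_{K_0\times K_1}$ to a continuous function $\tilde c$ bounded by $\|c\|_\infty$. Then $|\int(c-\tilde c)\,d\pi|\le4\delta\|c\|_\infty$ for every $\pi\in\Pi$. Hence $\pi\mapsto\int c\,d\pi$ is a uniform limit of continuous functions. \qed

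\subsection{Proof of Lemma \ref{lem:loss}}
The identity is trivial when $st=0$, so we set $\Phi_0(0)=\Phi_1(0)=0$.

For $p\le2$, Schoenberg's theorem \cite{schoenberg} provides a map $\Phi$ from $\RR$ into a Hilbert space with $\Phi(0)=0$ and $\|\Phi(s)-\Phi(t)\|^2=|s-t|^p$. Take $\Phi_0(s)=-\Phi_1(s)=|s|^{-p/2}\Phi(s)$ for $s\neq0$.

Now let $p>2$, so that $\theta=1$. For $st\ne0$, put $\sigma=\operatorname{sgn}(st)$ and $r=\log|s|-\log|t|$. By homogeneity,
\[
\frac{|s-t|^p-|s|^p-|t|^p}{|s||t|^{p-1}+|s|^{p-1}|t|}=h_\sigma(r)\coloneqq\frac{|e^r-\sigma|^p-e^{pr}-1}{e^r+e^{(p-1)r}}.
\]
The function $h_\sigma$ is even and continuously differentiable. For $r>0$ and $z=e^{-r}$,
\[
h_\sigma(r)=\frac{z^{-1}\big((1-\sigma z)^p-1\big)-z^{p-1}}{1+z^{p-2}}.
\]
So $h_\sigma+p\sigma$ and its derivative are $O(e^{-\delta|r|})$, where $\delta=\min\{1,p-2\}>0$. Both are square integrable. By Plancherel and Cauchy--Schwarz, $h_\sigma+p\sigma$ has an integrable Fourier transform. Consequently,
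\[
h_\sigma(r)=\int\cos(\omega r)\,dm_\sigma(\omega)
\]
for a finite signed measure $m_\sigma$, which includes an atom $-p\sigma$ at the origin.

The addition formula for $\cos(\omega\log|s|-\omega\log|t|)$ now expresses $h_\sigma(r)$ as the inner product, in $L^2(|m_\sigma|;\RR^2)$, of a bounded Borel function of $s$ and one of $t$. For each of the four sign patterns of $(s,t)$, multiply these two functions by the indicators of the corresponding signs of $s$ and $t$. The direct sum over the four patterns gives $\Phi_0$ and $\Phi_1$. \qed

\end{document}
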